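# A short proof of the zero-noise limit theorem for scalar SDEs with bounded measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fjordholm, Musch and Pilipenko identified the limit as $\varepsilon\to0$ of $dX=a(X)\,dt+\varepsilon\,dW$, $X_0=0$, for bounded measurable drifts that satisfy a one-sided or two-sided Osgood integrability condition. We prove both of their main theorems, at full strength, from one energy inequality for a linear first-order ODE and Itô's formula. Both follow from a statement valid for every bounded measurable drift: asymptotically, the positive part of $X$ is the upper extremal solution evaluated at the time that $X$ has spent above zero.

## 1. The theorem and what is new

Let $a:\mathbb R\to\mathbb R$ be Borel with $|a|\le M$, where $M>0$. Let $X=X^\varepsilon$ be the unique strong solution [9, 10] of
$$X_t=\int_0^t a(X_s)\,ds+\varepsilon W_t ,\tag{1}$$
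where $W$ is a standard Brownian motion. Fix an arbitrary $T>0$ and write $\|\cdot\|$ for the supremum norm on $[0,T]$. We use $x^\pm=\max(\pm x,0)$ and $1/0=\infty$.

Define the travel times
$$A_+(x)=\int_0^x\frac{dz}{a^+(z)}\quad(x\ge0),\qquad A_-(x)=\int_x^0\frac{dz}{a^-(z)}\quad(x\le0),$$
and the extremal solutions
$$\psi_+(t)=\sup\{x\ge0:A_+(x)\le t\},\qquad \psi_-(t)=\inf\{x\le0:A_-(x)\le t\}.$$
These are the functions $\psi_\pm$ of [4]. That is, $\psi_\pm$ is the inverse of $A_\pm$, except that if it reaches a point beyond which $A_\pm=\infty$, it stays there.

**Theorem 1** (Fjordholm–Musch–Pilipenko [4, Theorems 1.1 and 1.2]).

(i) *Suppose that, for some $\delta_0>0$, $a\ge0$ a.e. on $(-\delta_0,\delta_0)$ and $A_+(\delta_0)<\infty$. Then $\|X^\varepsilon-\psi_+\|\to0$ in probability as $\varepsilon\to0$. The mirror statement holds for negative drifts.*

(ii) *Suppose that $A_-(\alpha)<\infty$ and $A_+(\beta)<\infty$ for some $\alpha<0<\beta$. Put*
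$$s_\varepsilon(x)=\int_0^x\exp\Big(-\frac2{\varepsilon^2}\int_0^y a(z)\,dz\Big)dy,\qquad p_\varepsilon=\frac{s_\varepsilon(0)-s_\varepsilon(\alpha)}{s_\varepsilon(\beta)-s_\varepsilon(\alpha)} .$$
*If $\varepsilon_k\to0$ and $p_{\varepsilon_k}\to p$, then the law of $X^{\varepsilon_k}$ on $C([0,T])$ converges weakly to $(1-p)\delta_{\psi_-}+p\,\delta_{\psi_+}$.*

### Previous results

Bafico and Baldi [1] treated continuous drifts through explicit exit-time formulas. For the drifts $\operatorname{sgn}(x)|x|^\gamma$, Trevisan [8] and Delarue and Flandoli [3] gave direct proofs by stochastic calculus. Pilipenko and Proske [6] treated drifts with power-type asymptotics by scaling. For general measurable drifts, Buckdahn, Ouknine and Quincampoix [2] showed that every limit law is carried by Filippov solutions, which does not identify the limit.

To my knowledge, the only existing proof of Theorem 1 is that of [4]. Li and Zhang [5] use the result as an input in higher dimensions.

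The proof in [4] starts with uniformly positive drifts and estimates the mean and variance of hitting times. It reaches a.e. positive drifts through a comparison theorem for measurable drifts, which rests on a stability theorem for SDEs, together with tightness and Skorokhod representation. It then obtains (ii) from a second Green function computation and the strong Markov property. Finally, it deduces the general case of (i) from (ii), an asymptotic analysis of $p_\varepsilon$, and a further comparison.

### What is new

We give a proof of Theorem 1 that uses none of these tools and never modifies equation (1). It goes through the following statement, which appears to be new and has no sign or integrability hypothesis. Let
$$\Gamma^\pm_t=\int_0^t\mathbf 1_{\{\pm X_s>0\}}\,ds .$$

**Theorem 2.** *For every bounded Borel drift $a$,*
$$\big\|X\vee0-\psi_+(\Gamma^+)\big\|+\big\|X\wedge0-\psi_-(\Gamma^-)\big\|\longrightarrow0\quad\text{in probability as }\varepsilon\to0 .$$

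The idea is that $A_+$ grows at unit rate along $\psi_+$. It is too rough for Itô's formula, so we replace it by a solution of $\frac{\varepsilon^2}2u''+au'=\mathbf 1_{(0,\infty)}$. The Osgood condition $\int dx/a<\infty$ says exactly that $1/a\in L^2(a\,dx)$. One energy inequality in that space shows both that $u$ converges to $A_+$ and that the martingale part of $u(X)$ vanishes.

Several ingredients are borrowed:

- The scheme "Itô's formula, Doob's inequality, then the sign can no longer change" is Trevisan's argument [8] for $a=\operatorname{sgn}$.
- The function $u$ occurs in the classical mean exit time formula used in [1], and using such a function as a change of variable goes back to Zvonkin [10].
- The regularisation $a^++\eta$ is used in [4].
- The $L^1$ convergence in Lemma 3 is a case of [4, Lemma 2.7]. We prove it by a different method, which also gives the uniform bound we need.

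### Standard facts

Besides the Itô isometry and Doob's $L^2$ inequality, we use two textbook facts. They follow from the occupation times formula and the Itô–Tanaka formula [7, Chapter VI, (1.5) and (1.6)].

- Almost surely, $X$ spends zero time in any given Lebesgue null set. So a.e. statements about $a$ may be used along the path, and $\Gamma^+_t+\Gamma^-_t=t$.
- If $u\in C^1(\mathbb R)$ and $u'$ is locally Lipschitz, then, with $\kappa=\varepsilon^2/2$,
$$u(X_t)=u(0)+\int_0^t(\kappa u''+au')(X_s)\,ds+\varepsilon\int_0^tu'(X_s)\,dW_s .\tag{2}$$

We also record the elementary properties of $\psi_+$. On the interval where $A_+$ is finite, it is continuous, and $A_+(y)-A_+(x)\ge(y-x)/M$ for $x<y$. By monotone convergence, this interval is either $[0,R]$, or $[0,R)$ with $R\le\infty$ and $A_+(R-)=\infty$. Hence $\psi_+$ is nondecreasing and $M$-Lipschitz, $\psi_+(0)=0$, and
$$\psi_+(A_+(x))=x\ \text{ if }A_+(x)<\infty,\qquad A_+(\psi_+(t))\le t<A_+(y)\ \text{ if }y>\psi_+(t).\tag{3}$$
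If $A_+(x)<\infty$ for some $x>0$, then $a>0$ a.e. on $(0,x)$, and $\psi_+(t)>0$ for all $t>0$.

The process $-X$ solves (1) with drift $-a(-x)$ and Brownian motion $-W$. So every statement about the positive side has a mirror image, which needs no separate proof.

## 2. The energy inequality

Let $b\ge0$ be bounded and Borel. Define
$$v_\varepsilon(x)=\frac1\kappa\int_0^x\exp\Big(-\frac1\kappa\int_y^xb(z)\,dz\Big)dy\quad(x\ge0),\qquad v_\varepsilon(x)=0\quad(x\le0).$$
This function is nonnegative and locally Lipschitz on $\mathbb R$, and $\kappa v_\varepsilon'+bv_\varepsilon=1$ a.e. on $(0,\infty)$.

**Lemma 3.** *If $r>0$ and $\int_0^r dx/b<\infty$, then, as $\varepsilon\to0$,*
$$\int_0^r\Big|v_\varepsilon-\frac1b\Big|\,dx\to0\qquad\text{and}\qquad\varepsilon\max_{[0,r]}v_\varepsilon\to0 .$$

*Proof.* Fix $f\in C_c^\infty(0,r)$ and put $w=v_\varepsilon-f$ and $g=1-bf-\kappa f'$. Then $w(0)=0$ and $\kappa w'+bw=g$ a.e. on $(0,r)$. Multiply by $2w$, use $2gw\le bw^2+g^2/b$, and integrate:
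$$\kappa\,w(x)^2+\int_0^x w^2\,b\;\le\;\int_0^r\frac{g^2}{b},\qquad 0\le x\le r .$$
The function $g$ is bounded uniformly in $\varepsilon\le1$, and $1/b$ is integrable. By dominated convergence, the right side tends to $D(f)=\int_0^r(1/b-f)^2\,b$. Since $f$ is bounded, the triangle inequality gives
$$\limsup_{\varepsilon\to0}\ \kappa\max_{[0,r]}v_\varepsilon^2\le D(f),\qquad \limsup_{\varepsilon\to0}\int_0^r\Big(v_\varepsilon-\frac1b\Big)^2b\le4D(f).$$
By hypothesis $1/b$ belongs to $L^2((0,r),b\,dx)$, in which $C_c^\infty(0,r)$ is dense. So $\inf_fD(f)=0$, and both upper limits vanish. Finally, by Cauchy–Schwarz,
$$\Big(\int_0^r\Big|v_\varepsilon-\frac1b\Big|\Big)^2\le\int_0^r\Big(v_\varepsilon-\frac1b\Big)^2b\ \cdot\int_0^r\frac1b\ \longrightarrow0 .\qquad\blacksquare$$

## 3. Proof of Theorem 2

By symmetry it suffices to treat the positive side. Write $A,\psi,\Gamma$ for $A_+,\psi_+,\Gamma^+$, and let $\tau_x=\inf\{t\ge0:X_t=x\}$. The symbol $o(1)$ denotes a term whose absolute value tends to $0$ in probability, uniformly over the indicated range of $t$. On an empty range there is nothing to prove.

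**Step 1: Itô's formula.** For a constant $\eta\ge0$ put $b=a^++\eta$ and $A^\eta(x)=\int_0^xdz/b$. Let $r>0$ satisfy $A^\eta(r)<\infty$. Formula (2) for $u_\varepsilon(x)=\int_0^xv_\varepsilon$ reads
$$u_\varepsilon(X_t)=\Gamma_t-\int_0^t\big((b-a)v_\varepsilon\big)(X_s)\,ds+\varepsilon\int_0^tv_\varepsilon(X_s)\,dW_s .$$
For $t\le T\wedge\tau_r$, the left side is $A^\eta(X_t^+)+o(1)$, by the first part of Lemma 3. The stochastic integral is $o(1)$ by the second part and Doob's inequality:
$$\mathbb E\sup_{t\le T\wedge\tau_r}\Big|\varepsilon\int_0^tv_\varepsilon(X_s)\,dW_s\Big|^2\le4T\,\varepsilon^2\max_{[0,r]}v_\varepsilon^2\to0 .$$
The function $(b-a)v_\varepsilon$ is nonnegative. When $\eta=0$ it vanishes a.e. on $(-\infty,r)$, because then $a>0$ a.e. on $(0,r)$. So, for $t\le T\wedge\tau_r$,
$$A(X_t^+)=\Gamma_t+o(1)\qquad\text{if }A(r)<\infty,\tag{4}$$
$$A^\eta(X_t^+)\le\Gamma_t+o(1)\qquad\text{for any fixed }\eta>0,\ r>0.\tag{5}$$
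Statement (4) also holds trivially for $r=0$.

**Step 2: before the level $\rho=\psi(T)$ is reached.** By (3), $A(\rho)\le T$. Take $r=\rho$ in (4) and apply the Lipschitz function $\psi$:
$$X_t^+=\psi(\Gamma_t)+o(1),\qquad t\le T\wedge\tau_\rho .\tag{6}$$

**Step 3: afterwards.** We show that $\psi(\Gamma_t)$ and $X_t^+$ both equal $\rho+o(1)$ for $\tau_\rho\le t\le T$. For the first, monotonicity and (6) give
$$\rho\ge\psi(\Gamma_t)\ge\psi(\Gamma_{\tau_\rho})=\rho+o(1).$$

*The path does not overshoot.* Let $\delta>0$. By (3), $A(\rho+\delta)>T$. By monotone convergence we can fix $\eta>0$ with $A^\eta(\rho+\delta)>T$. On the event $\{\tau_{\rho+\delta}\le T\}$, inequality (5) with $r=\rho+\delta$ and $t=\tau_{\rho+\delta}$ gives $A^\eta(\rho+\delta)\le T+o(1)$. So the probability of this event tends to $0$.

*The path does not retreat.* Suppose that $y=X_t^+<\rho$ for some $t\in[\tau_\rho,T]$. Let $t_2\le t$ be the first time after $\tau_\rho$ at which $X=y$, and let $t_1$ be the last time before $t_2$ at which $X=\rho$. Between these times the path lies in $(0,\rho)$, where $a>0$ a.e. Therefore (1) gives
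$$\rho-X_t^+=X_{t_1}-X_{t_2}\le\varepsilon(W_{t_1}-W_{t_2})\le2\varepsilon\|W\| .$$

Thus $X_t^+=\rho+o(1)$ for $\tau_\rho\le t\le T$, and (6) holds on all of $[0,T]$. $\blacksquare$

## 4. Proof of Theorem 1

Put
$$e_\varepsilon=\big\|X\vee0-\psi_+(\Gamma^+)\big\|+\big\|X\wedge0-\psi_-(\Gamma^-)\big\|+\varepsilon\|W\| .$$
By Theorem 2, $e_\varepsilon\to0$ in probability. We claim that, for $0<h\le T$ and either choice of sign,
$$|\psi_\pm(\Gamma_h^\pm)|>e_\varepsilon\quad\Longrightarrow\quad\|X-\psi_\pm\|\le2Mh+e_\varepsilon .\tag{7}$$
Take the sign $+$. For all $t\in[h,T]$ we have $X_t^+\ge\psi_+(\Gamma^+_h)-e_\varepsilon>0$. So on this interval $X_t=X_t^+$ and $t-h\le\Gamma_t^+\le t$, which gives $|X_t-\psi_+(t)|\le Mh+e_\varepsilon$. For $t\le h$, simply use $|X_t|+\psi_+(t)\le2Mh+\varepsilon\|W\|$. This proves (7).

**Proof of (i).** Fix $h\in(0,T]$ with $Mh<\delta_0$. With probability tending to $1$ we have $Mh+\varepsilon\|W\|<\delta_0$. On this event $X$ stays in $(-\delta_0,\delta_0)$ up to time $h$. The drift is nonnegative there, so $X\ge\varepsilon W$ on $[0,h]$, and
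$$\Gamma_h^+\ge\gamma:=\int_0^h\mathbf 1_{\{W_s>0\}}\,ds .$$
The random variable $\gamma$ does not depend on $\varepsilon$. It is a.s. positive, because $W$ is continuous and a.s. takes a positive value in $(0,h)$. Hence $\psi_+(\gamma)>0$ a.s., and $\mathbb P(\psi_+(\Gamma_h^+)>e_\varepsilon)\to1$. Since $h$ can be arbitrarily small, (7) proves (i). $\blacksquare$

**Proof of (ii).** Fix $h\in(0,T]$. One of $\Gamma_h^+,\Gamma_h^-$ is at least $h/2$, and both $|\psi_\pm(h/2)|$ are positive constants. So, with probability tending to $1$, the premise of (7) holds for one of the two signs. Since $h$ is arbitrary,
$$\min\big(\|X-\psi_+\|,\ \|X-\psi_-\|\big)\to0\quad\text{in probability}.\tag{8}$$

It remains to find the weights. Enlarging $T$ only strengthens the assertion, so assume $T>A_-(\alpha)+A_+(\beta)$. Let $\tau=\tau_\alpha\wedge\tau_\beta$. By (4) and its mirror image,
$$T\wedge\tau=\Gamma^-_{T\wedge\tau}+\Gamma^+_{T\wedge\tau}\le A_-(\alpha)+A_+(\beta)+o(1).$$
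Hence $\mathbb P(\tau>T)\to0$.

A path that visits $\beta$ by time $T$ is at distance at least $\beta$ from $\psi_-$. A path that visits $\alpha$ by time $T$ is at distance at least $|\alpha|$ from $\psi_+$. So, with $G_\varepsilon=\{X_{T\wedge\tau}=\beta\}$, statement (8) gives
$$\big\|X-\mathbf 1_{G_\varepsilon}\psi_+-\mathbf 1_{G_\varepsilon^c}\psi_-\big\|\to0\quad\text{in probability}.\tag{9}$$

The function $q=(s_\varepsilon-s_\varepsilon(\alpha))/(s_\varepsilon(\beta)-s_\varepsilon(\alpha))$ satisfies $\kappa q''+aq'=0$ a.e. and increases from $0$ to $1$ on $[\alpha,\beta]$. By (2), $p_\varepsilon=q(0)=\mathbb E\,q(X_{T\wedge\tau})$. Therefore
$$|p_\varepsilon-\mathbb P(G_\varepsilon)|\le\mathbb P(\tau>T)\to0 .$$
So $\mathbb P(G_{\varepsilon_k})\to p$, and (9) proves (ii). $\blacksquare$

## 5. A consequence for arbitrary drifts

The proof of Theorem 1 is complete. Theorem 2 also restricts the possible limits when neither of its hypotheses (i), (ii) holds: the only freedom is a direction and a waiting time at the origin.

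**Corollary 4.** *For every bounded Borel drift $a$, every weak limit point of the laws of $X^\varepsilon$ as $\varepsilon\to0$ is carried by the compact set*
$$K=\big\{\,t\mapsto\psi_\pm((t-\theta)^+)\ :\ 0\le\theta\le T\,\big\}\subset C([0,T]).$$

*Proof.* It suffices to show that $\operatorname{dist}(X,K)\le3e_\varepsilon$. Let $\sigma$ be the last zero of $X$ in $[0,T]$. By symmetry assume that $X>0$ on $(\sigma,T]$, which may be empty, and put $\theta=\Gamma_\sigma^-$.

For $t\ge\sigma$ we have $\Gamma_t^+=t-\theta$, so $|X_t-\psi_+(t-\theta)|\le e_\varepsilon$.

Since $X_\sigma=0$, we have $|\psi_\pm(\Gamma_\sigma^\pm)|\le e_\varepsilon$. For $t\le\sigma$, monotonicity then gives $|X_t|\le2e_\varepsilon$ and $0\le\psi_+((t-\theta)^+)\le\psi_+(\Gamma_\sigma^+)\le e_\varepsilon$. $\blacksquare$
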